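\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\title[A short proof of geometric conditions for exact controllability]{A short proof of the geometric conditions for the exact controllability of fractional free and harmonic Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin and Pravda-Starov characterized the measurable subsets of the line from which the fractional harmonic and fractional free Schr\"odinger equations are exactly controllable. We give a short self-contained proof of both characterizations. In each case, sufficiency follows by differentiating an energy and applying one interpolation inequality valid on arbitrary measurable sets, while necessity follows by averaging. No asymptotic formula for Hermite functions and no theorem of Logvinenko--Sereda type is needed.
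\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the geometric conditions found by Martin and Pravda-Starov~\cite{MPS} for the exact controllability of the equations
\begin{equation}\label{system}
\left\lbrace \begin{array}{ll}
\partial_tf(t,x)+i(Af)(t,x)=u(t,x)\un_{\omega}(x), \quad & x\in\rr^d,\ t>0,\\
f|_{t=0}=f_0\in L^2(\rr^d). &
\end{array}\right.
\end{equation}
Here $\omega\subset\rr^d$ is measurable, and the selfadjoint operator $A$ is either $(-\Delta_x)^s$ or $\HH^s$, with $\HH=-\Delta_x+|x|^2$ and $s>0$. We write $\|\cdot\|$ for the norm of $L^2(\rr^d)$.

\begin{definition}[Exact controllability]
Equation \eqref{system} is exactly controllable from $\omega$ in time $T>0$ if, for all $f_0,f_T\in L^2(\rr^d)$, some control $u\in L^2((0,T)\times\rr^d)$ steers the mild solution from $f_0$ to $f(T,\cdot)=f_T$. It is exactly controllable from $\omega$ if this holds for some $T>0$.
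\end{definition}

By the classical duality of the Hilbert uniqueness method~\cite{Coron,Lions}, exact controllability from $\omega$ in time $T$ is equivalent to the observability inequality
\begin{equation}\label{obs}
\exists C_T>0,\ \forall g\in L^2(\rr^d),\quad \|g\|^2\leq C_T\int_0^T\|e^{itA}g\|_{L^2(\omega)}^2\,dt.
\end{equation}
This duality is the only result of control theory that we take for granted. As in~\cite{MPS}, we reach \eqref{obs} through a spectral criterion of Miller~\cite[Corollary~2.17]{Miller}. The following form is enough, and its proof is included in Section~\ref{app_spectral}.

\begin{proposition}[Miller]\label{criterion}
Let $A$ be selfadjoint on $L^2(\rr^d)$. Assume that, for some constants $K,\delta>0$,
\begin{equation}\label{spectral}
\forall\mu\in\rr,\ \forall f\in\operatorname{Ran}\un_{[\mu-\delta,\mu+\delta]}(A),\quad \|f\|\leq K\|f\|_{L^2(\omega)}.
\end{equation}
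Then \eqref{obs} holds for every $T>\pi(K+1)/\delta$.
\end{proposition}

The difficulty is to decide which sets satisfy \eqref{spectral}. Two notions are involved.

\begin{definition}[Thick and weakly thick sets]
A measurable set $\omega\subset\rr^d$ is $\gamma$-thick at scale $L$ if $|\omega\cap(x+[0,L]^d)|\geq\gamma L^d$ for all $x\in\rr^d$. It is thick if this holds for some $\gamma,L>0$. A measurable set $\omega\subset\rr$ is weakly thick if
$$\liminf_{R\to+\infty}\frac{|\omega\cap[-R,R]|}{2R}>0.$$
\end{definition}

In dimension one, it is shown in~\cite{MPS} that exact controllability is equivalent to weak thickness for $A=\HH^s$ with $s\geq1$, and to thickness for $A=(-\Delta_x)^s$ with $s\geq\frac12$. The case $s=1$ was obtained independently by Huang, Wang and Wang~\cite{HWW}.

For the harmonic equation, the proof in~\cite{MPS} starts from the Plancherel--Rotach formula and then estimates oscillating integrals over measurable sets. The proof in~\cite{HWW}, which also covers the potentials $x^{2m}$, rests on WKB asymptotics. Y.~Wang~\cite{Wang} recently recovered the case $s=1$ within a study of the potentials $|x|^{2m}$, $0<m\leq1$. That proof combines a local Pr\"ufer angle estimate with pointwise eigenfunction bounds near and beyond the turning points. The semiclassical approach of Prouff~\cite{Prouff} applies to general subquadratic potentials, but gives observability from a neighborhood of $\omega$.

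For the free equation, \cite{MPS} applies Kovrijkine's version of the Logvinenko--Sereda theorem for several intervals~\cite{Kov}. The same theorem underlies the resolvent estimate of Green~\cite{Green} used in~\cite{HWW}. Su, Sun and Yuan~\cite{SSY} gave an elementary proof of this resolvent estimate at high frequencies, and treated low frequencies by a separate spectral inequality.

In the present note, the following lemma takes the place of all these tools. Its proof, in Section~\ref{app_lemma}, consists in integrating the derivative of a truncation of $ff'$. For $\lambda>0$, we define the energy density
$$e_\lambda[f]=|f|^2+\lambda^{-2}|f'|^2.$$

\begin{lemma}\label{key}
For every measurable set $\omega\subset\rr$, every $f\in H^2(\rr)$ and every $\tau>0$,
\begin{equation}\label{interp}
\|f'\|_{L^2(\omega)}^2\leq\tau^{-2}\|f\|_{L^2(\omega)}^2+2\tau\|f'\|\,\|f''\|.
\end{equation}
In particular, if $\|f\|=1$, $\|f'\|\leq\lambda$ and $\|f''\|\leq\frac32\lambda^2$, then
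\begin{equation}\label{cube}
\|f\|_{L^2(\omega)}^2\geq\Big(\frac15\int_\omega e_\lambda[f]\,dx\Big)^3.
\end{equation}
\end{lemma}

A measurable set may cluster around the zeros of an oscillating function, and this is why the earlier proofs need information on the oscillations. Lemma~\ref{key} lets us replace $|f|^2$ by the energy density, which is bounded from below by a single differentiation. For the necessity of weak thickness, we average the squares of the first $N$ Hermite functions. This average is $O(N^{-1/2})$ on the whole line, so the turning points play no role.

Several ingredients are classical. The monotone energy of Section~\ref{proof_prop} is a variant of Sonin's function~\cite[Chapter~VII]{Szego}, and the bound on the average is the usual estimate of a Christoffel function. Discarding the set where $f'/f$ is large, as we do to prove \eqref{interp}, is an idea found in Nazarov's proof of the Tur\'an lemma for exponential polynomials~\cite{Nazarov}. We do not know a reference for \eqref{interp} itself. The contribution of this note is the reduction of both theorems to this inequality, together with the use of averaging in the converse direction.

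\section{Statements of the main results}

\subsection{Hermite functions and fractional harmonic Schr\"odinger equations}

The Hermite functions $(\psi_n)_{n\geq0}$ form an orthonormal basis of $L^2(\rr)$. Each $\psi_n$ is the product of $e^{-x^2/2}$ and a real polynomial which is even or odd, and
\begin{equation}\label{ode}
-\psi_n''+x^2\psi_n=(2n+1)\psi_n,\qquad\text{whence}\qquad \|\psi_n'\|^2+\|x\psi_n\|^2=2n+1.
\end{equation}
We use no other property of these functions. The next statement is \cite[Proposition~2.1]{MPS}, and is proved in Section~\ref{proof_prop}.

\begin{proposition}\label{hermite}
For a measurable set $\omega\subset\rr$, the following properties are equivalent:
\begin{itemize}
\item[$(i)$] $\omega$ is weakly thick;
\item[$(ii)$] $\inf_{n\geq0}\|\psi_n\|_{L^2(\omega)}>0$;
\item[$(iii)$] $\liminf_{n\to+\infty}\|\psi_n\|_{L^2(\omega)}>0$.
\end{itemize}
\end{proposition}

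It yields the first characterization.

\begin{theorem}[{\cite[Theorem~2.2]{MPS}}]\label{harmonic}
Let $d=1$ and $A=\HH^s$ with $s\geq1$. Equation \eqref{system} is exactly controllable from a measurable set $\omega\subset\rr$ if and only if $\omega$ is weakly thick. When $s=1$, it is then exactly controllable in every time $T\geq\pi$.
\end{theorem}

\begin{proof}
If \eqref{obs} holds, the choice $g=\psi_n$ gives $\|\psi_n\|_{L^2(\omega)}^2\geq(TC_T)^{-1}$ for all $n$. Hence $\omega$ is weakly thick by Proposition~\ref{hermite}.

Conversely, let $\omega$ be weakly thick, so that $m=\inf_n\|\psi_n\|_{L^2(\omega)}^2>0$. The eigenvalues $(2n+1)^s$ of $A$ are simple and at least $2$ apart. With $\delta=\frac12$, every function appearing in \eqref{spectral} is therefore a multiple of one Hermite function. Thus \eqref{spectral} holds with $K=m^{-1/2}$, and Proposition~\ref{criterion} applies. When $s=1$, the orthogonality of the functions $e^{i(2n+1)t}$ on $(0,\pi)$ gives directly
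$$\int_0^\pi\|e^{it\HH}g\|_{L^2(\omega)}^2\,dt=\pi\sum_{n\geq0}|\langle g,\psi_n\rangle|^2\|\psi_n\|_{L^2(\omega)}^2\geq\pi m\|g\|^2,$$
which implies \eqref{obs} for all $T\geq\pi$.
\end{proof}

The averaging argument also works in higher dimensions. It gives the necessary condition of \cite[Theorem~2.4]{MPS} in a uniform form and for all $s>0$. The proof is in Section~\ref{proof_boxes}.

\begin{theorem}\label{boxes}
Let $d\geq1$ and $A=\HH^s$ with $s>0$. If \eqref{system} is exactly controllable from $\omega$, there exist $c,R_0>0$ such that, for every orthogonal transformation $U$ of $\rr^d$ and every box $Q=\prod_{j=1}^d[-R_j,R_j]$ with $R_1,\dots,R_d\geq R_0$,
$$\frac{|U(\omega)\cap Q|}{|Q|}\geq c.$$
In particular, the iterated lower limit $\liminf_{R_1\to+\infty}\cdots\liminf_{R_d\to+\infty}$ of this ratio is positive.
\end{theorem}

\subsection{Thick sets and fractional free Schr\"odinger equations}

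The width $\delta$ in Proposition~\ref{criterion} may be as small as we wish. An uncertainty principle for narrow frequency bands is therefore sufficient, and Lemma~\ref{key} provides one at all frequencies at once.

\begin{proposition}\label{band}
Let $\omega\subset\rr$ be $\gamma$-thick at scale $L$, and let $\lambda>0$. If $f\in L^2(\rr)$ and $\widehat f$ is supported in $\{\xi\in\rr:\ \lambda-\frac1{8L}\leq|\xi|\leq\lambda\}$, then
$$\|f\|_{L^2(\omega)}^2\geq\Big(\frac{\gamma}{10}\Big)^3\|f\|^2.$$
\end{proposition}

\begin{proof}
We may assume $\|f\|=1$. By Plancherel's theorem,
$$\|f'\|\leq\lambda,\qquad\|f''\|\leq\lambda^2,\qquad\|f''+\lambda^2f\|\leq\frac{\lambda}{4L}.$$
The derivative of $e=e_\lambda[f]$ is $2\lambda^{-2}\operatorname{Re}\big(\overline{f'}(f''+\lambda^2f)\big)$, so $\int_\rr|e'|\leq\frac1{2L}$. On each interval $I=[jL,(j+1)L]$, $j\in\mathbb Z$, thickness gives
$$\int_Ie\leq L\min_Ie+L\int_I|e'|\leq\frac1\gamma\int_{\omega\cap I}e+L\int_I|e'|.$$
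Summing over $j$, we get $1\leq\int_\rr e\leq\frac1\gamma\int_\omega e+\frac12$. Hence $\int_\omega e\geq\frac\gamma2$, and \eqref{cube} concludes the proof.
\end{proof}

The second characterization follows.

\begin{theorem}[{\cite[Theorem~2.6 and Corollary~2.8]{MPS}}]\label{free}
Let $A=(-\Delta_x)^s$ with $s>0$, and let $\omega\subset\rr^d$ be measurable. If \eqref{system} is exactly controllable from $\omega$, then $\omega$ is thick. The converse holds when $d=1$ and $s\geq\frac12$.
\end{theorem}

\begin{proof}
Assume \eqref{obs}. We test it on the translates of one function, as is done in~\cite{HWW} for $s=1$. Fix $g\in\mathcal S(\rr^d)$ with $\|g\|=1$, and set $w(x)=\int_0^T|(e^{itA}g)(x)|^2dt$. The function $w$ has integral $T$, and it is bounded because $\widehat g\in L^1(\rr^d)$. Choose a cube $Q=[-R,R]^d$ such that $\int_{\rr^d\setminus Q}w\leq(2C_T)^{-1}$. Since $A$ commutes with translations,
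$$\forall y\in\rr^d,\quad\frac1{C_T}\leq\int_\omega w(x-y)\,dx\leq\|w\|_{L^\infty}|\omega\cap(y+Q)|+\frac1{2C_T}.$$
Thus $\omega$ is thick.

Now let $d=1$, $s\geq\frac12$, and let $\omega$ be $\gamma$-thick at scale $L$. We check \eqref{spectral} with $\delta=\frac12(8L)^{-2s}$. If $\mu+\delta\leq0$, the spectral subspace is $\{0\}$. Otherwise, set $\lambda=(\mu+\delta)^{1/(2s)}$. When $\big||\xi|^{2s}-\mu\big|\leq\delta$, we have $|\xi|\leq\lambda$ and, since $2s\geq1$,
$$(\lambda-|\xi|)^{2s}\leq\lambda^{2s}-|\xi|^{2s}\leq2\delta=(8L)^{-2s}.$$
Proposition~\ref{band} therefore gives \eqref{spectral} with $K=(10/\gamma)^{3/2}$, and Proposition~\ref{criterion} applies.
\end{proof}

\section{Proof of Proposition~\ref{hermite}}\label{proof_prop}

We first show that $(i)$ implies $(iii)$. Fix $n\geq0$ and write
$$\psi=\psi_n,\qquad\lambda=\sqrt{2n+1},\qquad q(x)=\lambda^2-x^2,$$
so that $\psi''=-q\psi$. By \eqref{ode}, we have $\|\psi'\|\leq\lambda$. Integrating by parts, we also find
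$$\|\psi''\|^2=\int_\rr\psi'(q\psi)'=\int_\rr q\psi'^2-\int_\rr x(\psi^2)'\leq\lambda^4+1\leq2\lambda^4.$$
Hence \eqref{cube} applies to $\psi$, and it remains to bound the energy from below.

The function $E=\psi'^2+q\psi^2$ is even, tends to $0$ at infinity, and satisfies $E'=-2x\psi^2$. Therefore
\begin{equation}\label{energy}
E(x)=\int_{|y|\geq|x|}|y|\,\psi(y)^2\,dy,\qquad\text{and so}\qquad E(0)-|x|\leq E(x)\leq E(0).
\end{equation}
The function $\lambda(\lambda-|x|)$ is at most $q(x)$ on $[-\lambda,\lambda]$ and is negative elsewhere. Since $q\psi^2\leq E\leq E(0)$, we obtain
$$\lambda^2-\lambda E(0)=\int_\rr\lambda(\lambda-|x|)\psi^2\leq\int_{-\lambda}^{\lambda}q\psi^2\leq2\lambda E(0),$$
that is, $E(0)\geq\lambda/3$. It then follows from \eqref{energy} that
$$e_\lambda[\psi]\geq\frac{E}{\lambda^2}\geq\frac1{6\lambda}\quad\text{on }\Big[-\frac\lambda6,\frac\lambda6\Big].$$
Inserting this bound in \eqref{cube} gives
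$$\|\psi_n\|_{L^2(\omega)}^2\geq\bigg(\frac{|\omega\cap[-\frac\lambda6,\frac\lambda6]|}{30\lambda}\bigg)^3.$$
If $\omega$ is weakly thick, the right-hand side has a positive lower limit as $n\to+\infty$, which is $(iii)$.

Next, $(iii)$ implies $(ii)$. Indeed, $(iii)$ forces $|\omega|>0$, and then $\|\psi_n\|_{L^2(\omega)}>0$ for each $n$ because $\psi_n$ has finitely many zeros.

Finally, we show that $(ii)$ implies $(i)$. For $N\geq1$, the probability density $\rho_N=\frac1N\sum_{n=0}^{N-1}\psi_n^2$ satisfies
\begin{equation}\label{average}
\int_{|x|>R}\rho_N\leq\frac N{R^2}\quad\text{for all }R>0,\qquad\text{and}\qquad\sup_\rr\rho_N\leq\sqrt{\frac2N}.
\end{equation}
The first bound holds because $\int_\rr x^2\rho_N\leq N$ by \eqref{ode}. For the second one, fix $x\in\rr$ and set $h=\sum_{n=0}^{N-1}\psi_n(x)\psi_n$. Then $h(x)=\|h\|^2=N\rho_N(x)$ and $\|h'\|^2\leq\langle\HH h,h\rangle\leq2N\|h\|^2$, so that
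$$h(x)^2=\int_{-\infty}^xhh'-\int_x^{+\infty}hh'\leq\|h\|\,\|h'\|\leq\sqrt{2N}\,h(x).$$
This proves \eqref{average}. Now assume that $m=\inf_n\|\psi_n\|_{L^2(\omega)}^2>0$. Then
$$m\leq\int_\omega\rho_N\leq\sqrt{\frac2N}\,|\omega\cap[-R,R]|+\frac N{R^2}.$$
For $R\geq\sqrt{2/m}$, we take $N=\lfloor mR^2/2\rfloor\geq mR^2/4$ and obtain $|\omega\cap[-R,R]|\geq m^{3/2}R/6$. Hence $\omega$ is weakly thick.\qed

\section{Proof of Theorem~\ref{boxes}}\label{proof_boxes}

Assume \eqref{obs} and set $m=(TC_T)^{-1}$. For $\alpha\in\nn^d$, let $\Psi_\alpha(x)=\prod_{j=1}^d\psi_{\alpha_j}(x_j)$. Since $\HH$ commutes with orthogonal changes of variables, $\Psi_\alpha\circ U$ is a normalized eigenfunction of $\HH$, and so of $\HH^s$. Applying \eqref{obs} to it gives $\int_{U(\omega)}\Psi_\alpha^2\geq m$.

Let $R_1,\dots,R_d\geq R_0=\sqrt{2d/m}$ and $N_j=\lfloor mR_j^2/(2d)\rfloor\geq mR_j^2/(4d)$. We average over the multi-indices with $0\leq\alpha_j<N_j$ for all $j$, and use \eqref{average}:
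\begin{align*}
m\leq\int_{U(\omega)}\prod_{j=1}^d\rho_{N_j}(x_j)\,dx&\leq|U(\omega)\cap Q|\prod_{j=1}^d\sqrt{\frac2{N_j}}+\sum_{j=1}^d\frac{N_j}{R_j^2}\\
&\leq\Big(\frac{32d}m\Big)^{d/2}\frac{|U(\omega)\cap Q|}{|Q|}+\frac m2.
\end{align*}
The theorem follows with $c=\frac m2\big(\frac m{32d}\big)^{d/2}$.\qed

\section{Appendix}

We prove here the two tools stated in the introduction.

\subsection{An interpolation inequality on measurable sets}\label{app_lemma}

\begin{proof}[Proof of Lemma~\ref{key}]
Suppose first that $f$ is real-valued, and set
$$Z=\{|f|<\tau|f'|\},\qquad M=\max\big(-\tau f'^2,\ \min(ff',\tau f'^2)\big).$$
The functions $ff'$ and $f'^2$ belong to $W^{1,1}(\rr)$. So does $M$, and therefore $\int_\rr M'=0$. We have $M=ff'$ on $Z$, and $M=\pm\tau f'^2$ at each point outside $Z$. Two functions of $W^{1,1}(\rr)$ have the same derivative almost everywhere on the set where they coincide. Hence, almost everywhere,
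$$M'=f'^2+ff''\geq f'^2-\tau|f'f''|\ \text{ on }Z,\qquad M'\geq-2\tau|f'f''|\ \text{ outside }Z.$$
Integrating over $\rr$ gives
$$\int_Zf'^2\leq2\tau\int_\rr|f'f''|\leq2\tau\|f'\|\,\|f''\|.$$
Since $f'^2\leq\tau^{-2}f^2$ on $\omega\setminus Z$, this proves \eqref{interp}. For complex-valued $f$, we add the inequalities for $\operatorname{Re}f$ and $\operatorname{Im}f$ and apply the Cauchy--Schwarz inequality in $\rr^2$ to the last terms.

To deduce \eqref{cube}, let $\eps=\frac15\int_\omega e_\lambda[f]$. Then $\eps\leq\frac25$, and we may assume $\eps>0$. With $\tau=\eps/\lambda$, inequality \eqref{interp} gives
$$5\eps\leq(1+\eps^{-2})\|f\|_{L^2(\omega)}^2+3\eps\leq2\eps^{-2}\|f\|_{L^2(\omega)}^2+3\eps,$$
and so $\|f\|_{L^2(\omega)}^2\geq\eps^3$.
\end{proof}

\subsection{From spectral estimates to observability}\label{app_spectral}

The argument below, a Fourier transform in time, is due to Burq and Zworski~\cite{BZ} and Miller~\cite{Miller}.

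\begin{proof}[Proof of Proposition~\ref{criterion}]
Let $\mu\in\rr$ and $f\in\mathcal D(A)$. Write $f=f_1+f_2$ with $f_1=\un_{[\mu-\delta,\mu+\delta]}(A)f$. The spectral theorem gives $\|f_2\|\leq\delta^{-1}\|(A-\mu)f\|$. Applying \eqref{spectral} to $f_1$, we get
\begin{equation}\label{resolvent}
\|f\|\leq K\|f-f_2\|_{L^2(\omega)}+\|f_2\|\leq K\|f\|_{L^2(\omega)}+\frac{K+1}\delta\|(A-\mu)f\|.
\end{equation}
Let $g\in\mathcal D(A)$ and $\chi(t)=\sin(\pi t/T)$. An integration by parts shows that
$$F(\mu)=\int_0^Te^{-it\mu}\chi(t)e^{itA}g\,dt\quad\text{satisfies}\quad(A-\mu)F(\mu)=i\int_0^Te^{-it\mu}\chi'(t)e^{itA}g\,dt.$$
We apply \eqref{resolvent} to $F(\mu)\in\mathcal D(A)$ and take $L^2$ norms with respect to $\mu$. By Plancherel's theorem, the unitarity of $e^{itA}$ and the bound $|\chi|\leq1$,
$$\sqrt{\frac T2}\,\|g\|\leq K\Big(\int_0^T\|e^{itA}g\|_{L^2(\omega)}^2\,dt\Big)^{1/2}+\frac{\pi(K+1)}{\delta T}\sqrt{\frac T2}\,\|g\|.$$
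When $T>\pi(K+1)/\delta$, the last term is absorbed by the left-hand side. This proves \eqref{obs} on $\mathcal D(A)$, and then on $L^2(\rr^d)$ by density.
\end{proof}

\end{document}
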